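\documentclass[times,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\IE}{\mathrm{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nb}[1]{\lVert#1\rVert_{\mathcal B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}
\title{Asymptotic stochastic decomposition for $\ell_p$-norm symmetric characteristic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability laws on $\IR^d$ whose characteristic function depends only on the $\ell_p$-norm were described by Schoenberg for $p=2$ and by Cambanis, Keener and Simons for $p=1$. We describe them for every $0<p<2$, up to an error that vanishes with the dimension. Uniformly in total variation on all of $\IR^d$, they are the scale mixtures of a single random vector: a sample of $d$ independent stable variables, divided by a power of its maximum likelihood estimator of scale. The power is determined by the ratio of the Fisher information to the largest possible observed information. We also prove a sharp finite version of the theorem of Bretagnolle, Dacunha-Castelle and Krivine. The worst-case distance of $n$ components from a scale mixture of independent stable variables has exact order $n/d$, and we compute its limit when $n$ is proportional to $d$.
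\end{abstract}

\begin{keyword}
$\alpha$-symmetric distribution \sep finite de Finetti theorem \sep positive definite function \sep stable law

\MSC[2020] 60E05 \sep 60E07 \sep 60G09 \sep 42A82
\end{keyword}
\end{frontmatter}

\section{Introduction}
Let $0<p<2$ be fixed. A random vector $\bm X$ in $\IR^d$ will be called $\ell_p$-symmetric if
\begin{gather}
\IE\big[e^{\ii\langle\bm u,\bm X\rangle}\big]=\varphi\big(\norm{\bm u}_p\big),\quad \bm u\in\IR^d,\label{def}
\end{gather}
for a function $\varphi$ of one variable. Equivalently, $\langle\bm u,\bm X\rangle\sim\norm{\bm u}_p X_1$ for all $\bm u$. The basic example is the vector $\bm S=(S_1,\ldots,S_d)$ of iid symmetric stable variables with characteristic function $\exp(-|u|^p)$. Multiplication by an independent radius $R\geq0$ preserves (\ref{def}), so one would like to write every $\ell_p$-symmetric vector as a radius times one fixed vector. Mai and Wang \cite{MW} made such a decomposition explicit for survival functions $\varphi(\norm{\bm x}_p)$ with $d$-monotone $\varphi$. As they note in their Remark~1, the corresponding problem for characteristic functions has been solved only for $p=1$ and $p=2$. It goes back to \cite{CKS}.

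We solve this problem asymptotically in the dimension, for all $0<p<2$. Let $q$ be the density of $\log|S_1|$ and let $l=\log q$. For a probability measure $\rho$ on $\IR$ put
\begin{gather*}
L_\rho(t)=\int\big[l(x+t)-l(x)\big]\,\rho(\mathrm dx),\qquad j(\rho)=-L_\rho''(0).
\end{gather*}
Two constants govern the answer:
\begin{gather}
I=j(q)=\int (l')^2q,\qquad J=\sup\big\{j(\rho)\,:\,L_\rho(t)\leq0\text{ for all }t\in\IR\big\}.\label{IJ}
\end{gather}
Here $I$ is the Fisher information for the logarithm of the stable scale parameter. The constant $J$ is the supremum, over all data, of the observed information per observation at a global maximum of the likelihood; see \cite{EH} for this notion. We will see that $I<J<\infty$. With $\hat\sigma(\bm S)$ denoting the maximum likelihood estimator of scale, define
\begin{gather}
\bm U=\frac{\bm S}{\hat\sigma(\bm S)^{\kappa}},\qquad \kappa=1-\sqrt{1-I/J}\in(0,1).\label{U}
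\end{gather}
Theorem \ref{thm_main} states that every $\ell_p$-symmetric $\bm X$ satisfies
\begin{gather*}
\tv(\bm X,R\,\bm U)\leq C\,d^{-1/6}
\end{gather*}
for some independent radius $R$, where $C$ depends only on $p$. Conversely, every $R\,\bm U$ lies within this distance of an $\ell_p$-symmetric vector. The total variation distance refers to all $d$ components, and no density or moment is assumed. For $p=2$ the same recipe formally gives $I=J$ and $\kappa=1$, so that $\bm U$ is uniform on a sphere, as in Schoenberg's theorem. We do not obtain an exact description in a fixed dimension, and we do not claim that the exponent $1/6$ is optimal.

Our second result holds in every dimension. By Theorem \ref{thm_finetti}, any $n$ components of an $\ell_p$-symmetric vector in $\IR^d$ are within $C\,n/d$ of a scale mixture of iid stable variables, and this order is attained. If $n/d\to\alpha\in(0,1]$, the worst-case distance converges to the distance between the normal laws $N(0,1)$ and $N(0,1-\alpha I/J)$.

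The idea is as follows. On a logarithmic scale, $\bm X$ is formally a location mixture of iid variables with density $q$, but the mixing object need not be positive. What must be positive is its convolution with the likelihood function of every conceivable sample. The narrowest likelihoods have variance about $1/(dJ)$, so the mixing object may have ``negative variance'' down to $-1/(dJ)$. A typical likelihood has variance about $1/(dI)$, and (\ref{U}) realizes the difference. The main difficulty is that total variation also sees oscillations far below the scale $d^{-1/2}$. We show that a typical sample damps them exponentially more than a suitably chosen atypical one does.

Section \ref{sec_back} reviews earlier work. Section \ref{sec_cond} computes the conditional law of the radius given the direction, and Section \ref{sec_high} estimates its high frequencies. The two theorems are proved in Sections \ref{sec_main} and \ref{sec_fin}. Some computations are deferred to the Appendix.

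\section{Background on $\ell_p$-norm symmetric characteristic functions}\label{sec_back}
The laws (\ref{def}) are also known as $\alpha$-symmetric distributions, with $\alpha=p$. They are the main examples of the multivariate versions of Eaton \cite{Eaton}. We refer to \cite{Mis,Kol} for the general theory and to \cite{BN} for a recent statistical application. For $p>2$ and $d\geq3$ only the point mass at the origin satisfies (\ref{def}), see \cite{Zas} and the history in \cite{Kol}. For $p\leq2$ there are three classical representation theorems, in each of which the factors are independent.
\begin{itemize}
\item[(i)] For $p=2$, $\bm X\sim R\,\bm V$ with $\bm V$ uniform on the Euclidean sphere \cite{Sch}.
\item[(ii)] For $p=1$, $\bm X\sim R\,(V_1/\sqrt{D_1},\ldots,V_d/\sqrt{D_d})$, where $\bm D$ is Dirichlet with all parameters $1/2$ \cite{CKS}.
\item[(iii)] If the same $\varphi$ is admissible in every dimension, then $\bm X\sim R\,\bm S$ \cite{BDK}.
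\end{itemize}
For other $p$ and finite $d$, Richards \cite{Ric} gives integral formulas for densities and Gneiting \cite{Gne} gives unimodality criteria. The characterization problem is recorded as open in \cite[Remark 2.1]{BJMR} as well as in \cite{MW}.

For $p=2$, the finite version of (iii) with error of order $n/d$ is due to Diaconis and Freedman \cite{DF87}. Rachev and R\"uschendorf \cite{RR} treat the analogous question for distributions on $\ell_p$-spheres. These proofs condition on a one-dimensional sufficient statistic, which the stable scale family lacks when $p<2$. Exchangeability alone yields an error of order $n^2/d$ \cite{DF80}, with mixture components that need not be stable.

\section{The conditional law of the radius}\label{sec_cond}
The letters $c,C$ denote positive constants that may change from line to line. They depend only on $p$ and on parameters declared to be fixed. In the lemmas and their proofs $d$ is assumed to be large. We write $w(t)=\min\{t^2,|t|\}$ and $\beta=\pi/(2p)$.

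The Fourier transform of a finite complex measure is $\hat\mu(\omega)=\int e^{\ii\omega t}\mu(\mathrm dt)$, and $\nb{\hat\mu}=\norm{\mu}$ is its total variation norm. These transforms form a Banach algebra $\mathcal B$, whose norm is invariant under translation, dilation and multiplication by $e^{\ii\omega t}$. The Cauchy--Schwarz inequality and Plancherel's theorem give the Carlson--Beurling bound
\begin{gather}
\nb{f}\leq C\,\norm{f}_{H^1},\qquad \norm f_{H^1}=\norm{f}_{L^2}+\norm{f'}_{L^2}.\label{beur}
\end{gather}
We fix a smooth even $\chi$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$, and put $\chi_\Omega(\omega)=\chi(\omega/\Omega)$.

\begin{lemma}[The density $q$]\label{lem_q}
\begin{itemize}
\item[(a)] On $\IR$ we have $|\hat q(\omega)|\asymp e^{-\beta|\omega|}$, $q(x)\asymp\min\{e^x,e^{-px}\}$, and $L_q\leq-c_0w$ for some $c_0\in(0,1]$.
\item[(b)] The function $q$ is analytic in $|\Im z|<\beta$, with $|q(x+\ii b)|\leq C(\beta-|b|)^{-C}q(x)$. For fixed $z$, the ratio $|q(x+z)|/q(x)$ tends to $e^{\Re z}$ as $x\to-\infty$ and to $e^{-p\Re z}$ as $x\to\infty$.
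\item[(c)] In some strip $|\Im z|\leq b_1$ the function $l$ is analytic, $l',l'',l'''$ are bounded, and $|q(x+\ii b)|\leq e^{Cb^2}q(x)$. On $\IR$, the functions $l''$ and $l'''$ decay exponentially, $l'(-\infty)=1$ and $l'(\infty)=-p$.
\item[(d)] Let $p\neq1$ and $a=p/(p-1)$. There are a complex $g_0\neq0$, a real $B$ with $aB>0$, and $\delta>0$ such that, uniformly in $x\in\IR$ and small $\eps>0$,
\begin{gather*}
q\big(x+\ii(\beta-\eps)\big)=g(x-\ii\eps)+O\big(e^{-\delta|x|}\big),\qquad g(z)=g_0\exp\big(az/2-\ii Be^{az}\big).
\end{gather*}
\end{itemize}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

For $p=1$ we have instead $q(x)=1/(\pi\cosh x)$ and $|q(x+\ii b)|=\pi^{-1}(\sinh^2x+\cos^2b)^{-1/2}$.

\begin{lemma}[The information gap]\label{lem_IJ}
The constants in (\ref{IJ}) satisfy $0<I<J<\infty$.
\end{lemma}
\begin{proof}
Clearly $I>0$ and $J\leq\sup|l''|$. The limits at $\pm\infty$ show that $1,l',l''$ are linearly independent. Let $f\neq0$ be the component of $-l''$ orthogonal to $1$ and $l'$ in $L^2(q)$. It is bounded, so $\rho=(1+\eps f)q$ is a probability density for small $\eps>0$. Orthogonality gives $|L_\rho-L_q|\leq C\eps w$, hence $L_\rho\leq0$ for small $\eps$. Finally, $j(\rho)=I+\eps\int f^2q>I$.
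\end{proof}

For $\bm x\in\IR^n$ we define $L_{\bm x}$ and $j(\bm x)$ through the empirical distribution of its components, and we set
\begin{gather*}
K_{\bm x}(z)=\prod_{i=1}^nq(x_i+z),\qquad Z_{\bm x}=\int_\IR K_{\bm x}(t)\dd t,\qquad k_{\bm x}=K_{\bm x}/Z_{\bm x}.
\end{gather*}
Thus $K_{\bm x}(t)=K_{\bm x}(0)e^{nL_{\bm x}(t)}$. A shift of the contour gives
\begin{gather}
e^{b\omega}\,\hat k_{\bm x}(\omega)=\int e^{\ii\omega t}k_{\bm x}(t+\ii b)\dd t,\quad |b|<\beta.\label{shift}
\end{gather}
Let $T(\bm x)$ be the smallest maximizer of $t\mapsto K_{\bm x}(-t)$, and let $\bm x^\circ=\bm x-T(\bm x)\bm1$. The centered point $\bm x^\circ$ depends on $\bm x$ only modulo $\IR\bm 1$, and $L_{\bm x^\circ}\leq0$. Throughout, $\bm\eta=(\log|S_1|,\ldots,\log|S_d|)$, and the estimator in (\ref{U}) is $\hat\sigma(\bm S)=e^{T(\bm\eta)}$. Given $\bm\eta^\circ=\bm y$, the variable $T(\bm\eta)$ has density $k_{\bm y}$.

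If $\bm X$ is $\ell_p$-symmetric, $\Pr(\langle\bm u,\bm X\rangle=0)$ does not depend on $\bm u\neq\bm0$. Averaging over $\bm u$ shows that it equals $\Pr(\bm X=\bm0)$. An atom at the origin can be split off and given to the radius. We therefore assume in all proofs that there is none, so that $\bm\xi=(\log|X_1|,\ldots,\log|X_d|)$ is well defined. The signs of $\bm X$ are uniformly distributed and independent of $\bm\xi$, so total variation distances can be computed from $\bm\xi$. Put
\begin{gather*}
m(\omega)=\IE\big[e^{\ii\omega\xi_1}\big]\big/\hat q(\omega),\quad\omega\in\IR.
\end{gather*}

\begin{lemma}[Radius given direction]\label{lem_dis}
Let $\bm x_r\in\IR^{n_r}$ for $r=1,\ldots,N$, with $n_1+\ldots+n_N\leq d$. Then
\begin{gather}
(\omega_1,\ldots,\omega_N)\mapsto m(\omega_1+\ldots+\omega_N)\prod_{r=1}^N\hat k_{\bm x_r}(\omega_r)\label{blockcf}
\end{gather}
is a characteristic function. In particular, each $\bm x\in\IR^d$ determines a probability measure $\nu_{\bm x}$ with $\hat\nu_{\bm x}=m\,\hat k_{\bm x}$. Moreover, $\bm\xi^\circ\sim\bm\eta^\circ$, and the conditional law of $T(\bm\xi)$ given $\bm\xi^\circ=\bm y$ is $\nu_{\bm y}$.
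\end{lemma}
\begin{proof}
We begin with an exchange of scale factors that is familiar from work on Eaton's problem, cf.\ \cite{Lis,Mis}. If $\bm S$ is independent of $\bm X$, then $S_1\bm X\sim X_1\bm S$, because both projections on $\bm u$ have the law of $\norm{\bm u}_pS_1X_1$. Taking logarithms of absolute values yields
\begin{gather}
\IE\big[e^{\ii\langle\bm u,\bm\xi\rangle}\big]=m(u_1+\ldots+u_d)\,\IE\big[e^{\ii\langle\bm u,\bm\eta\rangle}\big].\label{mellin}
\end{gather}
Select disjoint blocks of components of sizes $n_r$. Let $t_r$ be the last component of block $r$, and let $\Delta$ collect the differences within the blocks. By (\ref{mellin}), the expectation of $f(\Delta)\exp(\ii\sum\omega_rt_r)$ under $\bm\xi$ is $m(\sum\omega_r)$ times its expectation under $\bm\eta$. This holds first for characters $f$, and then for all bounded measurable $f$ by uniqueness of Fourier transforms. We may replace $t_r$ by the value of $T$ on block $r$, since the difference is a function of $\Delta$. Hence the centered blocks have the same law under $\bm\xi$ and $\bm\eta$, and (\ref{blockcf}) is the conditional characteristic function of the values of $T$ under $\bm\xi$. Since $\hat k_{\bm x+t\bm1}(\omega)=e^{-\ii\omega t}\hat k_{\bm x}(\omega)$, the function (\ref{blockcf}) is positive definite for Lebesgue almost all $(\bm x_r)$. By continuity this holds for all $(\bm x_r)$.
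\end{proof}

Append the one-component block $(0)$ and freeze all the other frequencies. We obtain, for $n_1+\ldots+n_N<d$,
\begin{gather}
\nb{m(\omega_1+\ldots+\omega_N+\cdot)\,\hat q}\ \prod_{r=1}^N|\hat k_{\bm x_r}(\omega_r)|\leq1.\label{block}
\end{gather}

Next we study the likelihoods $k_{\bm x}$. We say that $\bm x$ is $\delta$-close to $\rho$ if its empirical distribution function differs from that of $\rho$ by at most $\delta$ everywhere.

\begin{lemma}[Centering]\label{lem_cen}
Let $L_\rho\leq-hw$ with $0<h\leq1$, and let $\bm x$ be $\delta$-close to $\rho$, where $\delta\leq ch^2$. Then $L_{\bm x^\circ}\leq-hw/2$ and $|j(\bm x^\circ)-j(\rho)|\leq C\delta/h$.
\end{lemma}
\begin{proof}
Integration by parts bounds the first two derivatives of $L_{\bm x}-L_\rho$ by $C\delta$. For $t=-T(\bm x)$ we get $0\leq L_{\bm x}(t)\leq-hw(t)+C\delta|t|$, so $|t|\leq C\delta/h$. Hence the first two derivatives of $L_{\bm x^\circ}-L_\rho$ are $O(\delta/h)$. This function and its derivative vanish at zero, so it is $O(\delta w/h)$.
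\end{proof}

The next two lemmas are applications of the saddle point method, cf.\ \cite{Dan}, and of Laplace's method. Their proofs are in the Appendix. We write $\phi_v$ for the density of $N(0,v)$.

\begin{lemma}[Fourier transform of a likelihood]\label{lem_sad}
Let $\bm x\in\IR^d$ satisfy $j(\bm x)\geq I/2$ and $L_{\bm x}\leq-hw$, where $d^{-1/5}\leq h\leq1$. For complex $\omega$ with $|\omega|\leq chd$,
\begin{gather*}
\hat k_{\bm x}(\omega)=\exp\Big[-\frac{\omega^2}{2d\,j(\bm x)}+O\Big(\frac{|\omega|^3}{d^2}+\frac1{\sqrt d}\Big)\Big].
\end{gather*}
\end{lemma}

\begin{lemma}[Imaginary Gaussian shifts]\label{lem_gau}
Let $n$ be large and let $\bm y\in\IR^n$ be $n^{-2/5}$-close to $q$. Let $G$ be a standard normal variable conditioned on $|G|\leq r$, where $n^{1/6}\leq r\leq Cn^{1/6}$. For $0\leq s^2\leq1/(nJ)$,
\begin{gather*}
\int\Big|\IE\big[k_{\bm y^\circ}(t+\ii sG)\big]-\phi_{1/(nI)-s^2}(t)\Big|\dd t\leq Cn^{-1/4}.
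\end{gather*}
\end{lemma}

\section{High frequencies of the conditional laws}\label{sec_high}
In this section $n=\lfloor\sqrt d\rfloor$ and $N=\lfloor(d-2)/n\rfloor$. We call $\bm y\in\IR^d$ typical if
\begin{itemize}
\item $\bm y$ is $d^{-2/5}$-close to $q$;
\item each of its first $N$ consecutive blocks of length $n$ is $n^{-1/3}$-close to $q$;
\item $\max_i|y_i|\leq C_1\log d$, and any two components differ by at least $d^{-4}$.
\end{itemize}
For $C_1$ large enough, the Dvoretzky--Kiefer--Wolfowitz inequality and union bounds show that $\bm\eta$ is typical with probability $1-O(1/d)$. For typical $\bm y$ we have $\sum|y_i|\leq Cd$. Since $l'$ is bounded, it follows that
\begin{gather}
Z_{\bm y}\geq cK_{\bm y}(0)/d\geq e^{-Cd}.\label{Zy}
\end{gather}
Our aim is to show that, for every fixed $\lambda>0$, uniformly in $\bm X$ and in typical $\bm y$,
\begin{gather}
\nb{(1-\chi_{\lambda d})\,\hat\nu_{\bm y}}\leq e^{-cd}.\label{high}
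\end{gather}
This will follow from Lemmas \ref{lem_mid} and \ref{lem_top}.

We often work in unit frequency windows. Suppose that $\theta$ is supported in $[-1,1]$ with $|\theta|+|\theta'|\leq C$, and that $0<b<\beta$. The function $\theta(\omega)e^{-b\omega}/\hat q(\omega)$ has bounded norm by (\ref{beur}), so (\ref{shift}) implies
\begin{gather}
\nb{\theta(\cdot-\omega_0)\,\hat\nu_{\bm y}}\leq C\,\nb{m(\omega_0+\cdot)\,\hat q}\;e^{-b\omega_0}\int|k_{\bm y}(t+\ii b)|\dd t.\label{window}
\end{gather}
Windows at negative frequencies are handled by complex conjugation.

\begin{lemma}[Uniform non-constancy]\label{lem_osc}
Fix $b_0\in(0,\beta)$ and put $Q_z(x)=|q(x+z)|/q(x)$. There are $c_1>0$ and finitely many compact intervals of positive length with the following property. Whenever $b_0\leq\Im z<\beta$, one of these intervals, say $E$, satisfies $\sup_\IR Q_z>e^{c_1}\sup_EQ_z$.
\end{lemma}
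\begin{proof}
We first record the shape of $|q|$ near the boundary of the strip. For $p\neq1$, define $x_\eps$ by $2B\sin(a\eps)e^{ax_\eps}=1$. Then
\begin{gather}
|g(x-\ii\eps)|=g_\eps\,\psi(x-x_\eps),\qquad g_\eps=\frac{|g_0|}{\sqrt{2eB\sin(a\eps)}}\asymp\eps^{-1/2},\qquad\psi(x)=\exp\Big(\frac{1+ax-e^{ax}}2\Big).\label{profile}
\end{gather}
The function $\psi$ has its unique maximum $\psi(0)=1$ and decays exponentially at both ends. It decays doubly exponentially as $ax\to\infty$.

Suppose the lemma is false. Apply its negation with $c_1=1/r$ and the intervals $[i/r,(i+1)/r]$, $|i|\leq r^2$. This gives points $z_r$ such that
\begin{gather}
\sup\nolimits_EQ_{z_r}\big/\sup\nolimits_\IR Q_{z_r}\to1\quad\text{for every compact interval $E$ of positive length.}\label{flat}
\end{gather}
Let $|q(\cdot+z_r)|$ attain its maximum $M_r$ at $u_r$. As $\sup_\IR Q_{z_r}\geq M_r/q(u_r)$ and $\sup_{[0,1]}Q_{z_r}\leq CM_r$, the $u_r$ are bounded. Along a subsequence, $u_r\to u$ and $\Im z_r\to b$.

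If $b<\beta$, the maximizers $u_r+\Re z_r$ of $|q(\cdot+\ii\Im z_r)|$ are bounded by Lemma \ref{lem_q}(b). We may thus assume $z_r\to z$, and (\ref{flat}) forces $Q_z$ to be constant. Its limits at $\pm\infty$ give $\Re z=0$ and $|q(\cdot+\ii b)|=q$. This contradicts Plancherel's theorem, since $\int|\hat q(\omega)|^2\cosh(2b\omega)\dd\omega>\int|\hat q|^2$.

Let $b=\beta$. For $p\neq1$, Lemma \ref{lem_q}(d) and (\ref{profile}) show that $|q(x+z_r)|/M_r\to\psi(x-u)$ uniformly. For $p=1$ this ratio tends to zero uniformly away from $u$. In both cases there is an interval $E$ on which eventually $Q_{z_r}\leq M_r/(2\max q)$. Since $\sup_\IR Q_{z_r}\geq M_r/\max q$, this contradicts (\ref{flat}).
\end{proof}

\begin{lemma}[Polynomially large frequencies]\label{lem_mid}
Fix $\lambda>0$ and $A\geq2$. For typical $\bm y$ we have $\nb{(\chi_{d^A}-\chi_{\lambda d})\,\hat\nu_{\bm y}}\leq e^{-cd}$.
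\end{lemma}
\begin{proof}
Define
\begin{gather*}
W(\omega)=\sup_{\bm x\in\IR^n}|\hat k_{\bm x}(\omega)|,\qquad V(b)=\sup_{\omega\in\IR}e^{b\omega}W(\omega)\geq1.
\end{gather*}
Since $W$ is even, $V$ is non-decreasing on $[0,\beta)$, and we can choose $\omega(b)\geq0$ with $e^{b\omega(b)}W(\omega(b))\geq V(b)/2$. By (\ref{shift}), $V(b)\leq(\sup Q_{\ii b})^n$. For small $b_0$ this gives
\begin{gather*}
1/2\leq e^{-b_0\omega(b_0)}V(2b_0)\leq e^{-b_0\omega(b_0)+Cnb_0^2}.
\end{gather*}
We fix $b_0>0$ so small that $N\omega(b_0)\leq\lambda d/2$ for large $d$. From now on $b_0\leq b\leq b_*:=\beta-d^{-A}$ and $\eps=\beta-b$. Lemma \ref{lem_q}(b) gives $e^{b\omega}W(\omega)\leq e^{-\eps\omega/2}V(b+\eps/2)\leq e^{-\eps\omega/2}d^{Cn}$. Combining this with $e^{b\omega}W(\omega)\leq\min\{V(b),e^{b\omega}\}$, we find
\begin{gather}
\eps\,\omega(b)\leq Cn\log d,\qquad\int e^{b\omega}W(\omega)\dd\omega\leq d^CV(b).\label{Vfacts}
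\end{gather}

\emph{Step 1: typical blocks are exponentially far from optimal.} Let $\bm y'$ be one of the $N$ blocks of $\bm y$, let $\Im z=b$, and take the interval $E$ from Lemma \ref{lem_osc}. For a small fixed $\delta>0$, at least $\lceil\delta n\rceil$ components of $\bm y'$ lie in $E$. Move that many of them to a point where $Q_z\geq e^{c_1}\sup_EQ_z$, and call the result $\bm x$. As $l'$ is bounded,
\begin{gather*}
L_{\bm x}(t)\leq-c_0w(t)+C\delta|t|\leq C\delta^2-c_0w(t)/2,
\end{gather*}
with $C$ independent of $\delta$. Hence $Z_{\bm x}\leq e^{C\delta^2n}K_{\bm x}(0)$. By Fourier inversion in (\ref{shift}) and by (\ref{Vfacts}),
\begin{gather*}
e^{c_1\delta n}\frac{|K_{\bm y'}(z)|}{K_{\bm y'}(0)}\leq\frac{|K_{\bm x}(z)|}{K_{\bm x}(0)}\leq e^{C\delta^2n}|k_{\bm x}(z)|\leq e^{C\delta^2n}d^CV(b).
\end{gather*}
With $\delta$ small enough, $|K_{\bm y'}(z)|/K_{\bm y'}(0)\leq e^{-cn}V(b)$. Between $2$ and $n+1$ components of $\bm y$ lie outside the blocks. For each of them, $t\mapsto|q(y_i+t+\ii b)|/q(y_i)$ has supremum and integral at most $d^C$. Together with (\ref{Zy}) this proves
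\begin{gather}
\int|k_{\bm y}(t+\ii b)|\dd t\leq e^{-cd}\,V(b)^N\quad\text{for all }b\in[b_0,b_*].\label{step1}
\end{gather}

\emph{Step 2: each frequency is reached by nearly optimal blocks.} Let $\lambda d/2\leq\omega_0\leq3d^A$. We claim that for some $b\in[b_0,b_*]$ one can write $\omega_0=\omega_1+\ldots+\omega_N+\zeta$ with
\begin{gather*}
e^{b\omega_r}W(\omega_r)\geq V(b)/4\quad(1\leq r\leq N),\qquad0\leq\eps\zeta\leq Cn\log d.
\end{gather*}
If $N\omega(b_*)\leq\omega_0$, take $b=b_*$ and $\omega_r=\omega(b_*)$. Otherwise, bisection yields arbitrarily close $b<b'$ with $N\omega(b)\leq\omega_0<N\omega(b')$. The function $\omega(\cdot)$ is bounded on $[b_0,b_*]$ by (\ref{Vfacts}). We may therefore assume that $e^{b\omega(b')}W(\omega(b'))\geq V(b)/4$ and $\beta-b\leq2(\beta-b')$. Choosing the right number of the $\omega_r$ equal to $\omega(b')$ and the others equal to $\omega(b)$ leaves $0\leq\zeta\leq\omega(b')$. The claim now follows from (\ref{Vfacts}).

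Apply (\ref{block}) to $N$ blocks of length $n$ at the frequencies $\omega_r$, and one block of length one at the frequency $\zeta$. Optimizing over the blocks and using Lemma \ref{lem_q}(a), we get
\begin{gather}
\nb{m(\omega_0+\cdot)\,\hat q}\leq\frac{Ce^{\beta\zeta}}{\prod_rW(\omega_r)}\leq C\,4^Ne^{\eps\zeta}\,\frac{e^{b\omega_0}}{V(b)^N}\leq e^{C\sqrt d\log d}\,\frac{e^{b\omega_0}}{V(b)^N}.\label{step2}
\end{gather}
By (\ref{step1}) and (\ref{step2}), the right-hand side of (\ref{window}) is at most $e^{-cd}$. A smooth partition of unity splits $\chi_{d^A}-\chi_{\lambda d}$ into $O(d^A)$ such windows, and the lemma follows.
\end{proof}

\begin{lemma}[The remaining frequencies]\label{lem_top}
There is $A\geq4$ such that $\nb{(1-\chi_{d^A})\,\hat\nu_{\bm y}}\leq Ce^{-d}$ for typical $\bm y$.
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $A$. First let $p=1$. Then $\hat k_{(0,0)}(\omega)=\beta\omega/\sinh(\beta\omega)$. Applying (\ref{block}) to $N'=\lfloor(d-1)/2\rfloor$ copies of this block at equal frequencies gives
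\begin{gather*}
\nb{m(\omega_0+\cdot)\,\hat q}\leq e^{\beta\omega_0}(d/\omega_0)^{N'}.
\end{gather*}
Take $b=\beta-1/\omega_0$. For each $t$, the separation of the $y_i$ ensures that all but one of the factors of $|K_{\bm y}(t+\ii b)|$ are at most $Cd^4$. Hence $\int|k_{\bm y}(t+\ii b)|\dd t\leq d^{Cd}\omega_0$, and (\ref{window}) is at most $d^{Cd}\omega_0^{1-N'}$. Summation over the integers $\omega_0\geq d^A/2$ proves the claim if $A$ is large.

Now let $p\neq1$. For $\bm x\in\IR^d$ define $\bar x$ by $e^{a\bar x}=d^{-1}\sum e^{ax_i}$, and let $c_{\bm x}=\exp[\frac a2\sum(x_i-\bar x)]$. Then
\begin{gather*}
\prod_ig(x_i+z)=c_{\bm x}\,g(\bar x+z)^d,\qquad c_{\bm x}=\max_t\prod_i\psi(x_i+t).
\end{gather*}

\emph{Step 1: a reference point.} We find fixed $\tau\in(0,1]$ and $M\geq0$, and a point $\bm x\in\{0,M\}^d$, such that
\begin{gather}
Z_{\bm y}^{-1}\sup_t\prod_i\big[\psi(y_i+t)+\tau\big]\leq e^{-d}\,c_{\bm x}/Z_{\bm x}\quad\text{for all typical }\bm y.\label{ref}
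\end{gather}
If $p\geq1/2$, take $\bm x=\bm0$, so that $c_{\bm x}/Z_{\bm x}\geq e^{-Cd}$. Here $a>p$ or $a\leq-1$. Thus $\IE[e^{a\eta_1}]=\infty$, and $\IE[\log\psi(\eta_1+t)]=-\infty$ for every $t$. Dini's theorem on $[-\infty,\infty]$ shows that $\sup_t\IE[\log(\psi(\eta_1+t)+\tau)]\to-\infty$ as $\tau\to0$. For fixed $\tau$ the function $\log(\psi+\tau)$ has bounded variation, so its empirical means over $\bm y+t\bm1$ differ from these expectations by $O(d^{-2/5})$. In view of (\ref{Zy}), a small $\tau$ gives (\ref{ref}).

If $p<1/2$, take $\tau=1$, so that the left-hand side of (\ref{ref}) is at most $e^{Cd}$. Let $\bm x$ have $d_0=\lfloor pd/(1+p)\rfloor$ components equal to $0$ and $d_1=d-d_0$ components equal to $M$. Then $c_{\bm x}\geq\psi(M)^{d_1}\geq e^{-|a|Md_1/2}$. Since $q(t)\leq Ce^t$ and $q(t)\leq Ce^{-t(d_0-1)/d_1}$, we also have
\begin{gather*}
Z_{\bm x}=\int q(t)\,q(t)^{d_0-1}q(M+t)^{d_1}\dd t\leq C^de^{-(d_0-1)M}.
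\end{gather*}
Now $d_0=pd_1+O(1)$ and $|a|/2<p$, so a large $M$ gives (\ref{ref}).

\emph{Step 2: expansion near the boundary.} Let $\omega_1\geq d^A/4$ and $\eps=d/(2\omega_1)$. For $\bm z\in\{\bm x,\bm y\}$ put
\begin{gather*}
D_{\bm z}(t)=K_{\bm z}\big(t+\ii(\beta-\eps)\big)-c_{\bm z}\,g(\bar z+t-\ii\eps)^d.
\end{gather*}
Set $s_{\bm x}=c_{\bm x}$ and $s_{\bm y}=e^{-d}c_{\bm x}Z_{\bm y}/Z_{\bm x}$. By (\ref{ref}), $c_{\bm y}\leq s_{\bm y}$. We claim that, for some $\delta'>0$,
\begin{gather}
|D_{\bm z}(t)|\leq d^C\,s_{\bm z}\,g_\eps^d\,\eps^{1/2+\delta'}e^{-\delta'|t|}.\label{err}
\end{gather}
By telescoping and Lemma \ref{lem_q}(d), $D_{\bm z}$ is a sum of $d$ products. Each has one remainder factor $O(e^{-\delta|z_i+t|})$. Its other $d-1$ factors are bounded by $g_\eps[\psi(z_r+t-x_\eps)+C\sqrt\eps]$, $r\neq i$, and $C\sqrt\eps\leq1/d$. We have $|z_i|\leq C\log d$ and $|x_\eps|\geq c\log(1/\eps)$, and $\psi$ decays exponentially. Therefore the product of the remainder factor and one other factor is at most
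\begin{gather*}
d^Cg_\eps\,\eps^{\delta'}e^{-\delta'|t|}\asymp d^Cg_\eps^2\,\eps^{1/2+\delta'}e^{-\delta'|t|}.
\end{gather*}
It remains to check that any $d-2$ of the numbers $\psi(z_r+t)+1/d$ have product at most $Cs_{\bm z}$. For $\bm z=\bm y$ this follows from (\ref{ref}). For $\bm z=\bm x$ and $t$ outside a fixed compact set, each of these numbers is at most $\psi(M)$, while $c_{\bm x}\geq\psi(M)^d$. On that compact set the $\psi(x_r+t)$ are bounded below, so the product is at most $C(1+C/d)^dc_{\bm x}$. This proves (\ref{err}).

\emph{Step 3: division.} Euler's integral gives $\int e^{\ii\omega t}g(t-\ii\eps)^d\dd t=e^{-\eps\omega}\Theta(\omega)$, where
\begin{gather*}
\Theta(\omega)=|a|^{-1}g_0^d\;\Gamma(d/2+\ii\omega/a)\,(\ii Bd)^{-d/2-\ii\omega/a}.
\end{gather*}
For $\omega\geq d^2$, the functional equation of $\Gamma$ and Stirling's formula yield
\begin{gather*}
|\Theta(\omega)|\asymp\omega^{-1/2}\Big(\frac{|g_0|^2\omega}{aBd}\Big)^{d/2},\qquad|\Theta'(\omega)/\Theta(\omega)|\leq C\log\omega,
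\end{gather*}
uniformly in $d$. Hence $e^{-\eps\omega}|\Theta(\omega)|\asymp\omega_1^{-1/2}g_\eps^d$ on the interval $[\omega_1,(1+1/d)\omega_1]$. Define $E_{\bm z}$ on $[d^A/4,\infty)$ by
\begin{gather*}
\hat K_{\bm z}(\omega)=e^{-\beta\omega}\Theta(\omega)\big[c_{\bm z}e^{-\ii\omega\bar z}+s_{\bm z}E_{\bm z}(\omega)\big].
\end{gather*}
By (\ref{shift}), $s_{\bm z}E_{\bm z}=\hat D_{\bm z}/(e^{-\eps\omega}\Theta)$. Plancherel's theorem and (\ref{err}) thus bound the $H^1$-norm of $E_{\bm z}$ on the above interval by
\begin{gather*}
d^C\omega_1^{1/2}\eps^{1/2+\delta'}\log\omega_1\leq d^{C}\omega_1^{-\delta'/2}.
\end{gather*}
Summing over consecutive intervals, we see that the $H^1$-norm on $[d^A/4,\infty)$ is at most $1/d$ when $A$ is large. Extend $E_{\bm z}$ by $E_{\bm z}(-\omega)=\overline{E_{\bm z}(\omega)}$. By (\ref{beur}), the function $\tilde E_{\bm z}=(1-\chi_{d^A/4})E_{\bm z}$ has norm at most $1/2$ in $\mathcal B$. Finally,
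\begin{gather*}
(1-\chi_{d^A})\,\hat\nu_{\bm y}=e^{-d}\,(1-\chi_{d^A})\,\hat\nu_{\bm x}\;\frac{(c_{\bm y}/s_{\bm y})e^{-\ii\omega\bar y}+\tilde E_{\bm y}}{e^{-\ii\omega\bar x}+\tilde E_{\bm x}}.
\end{gather*}
A Neumann series shows that the fraction has norm at most $3$, and $\nb{\hat\nu_{\bm x}}=1$.
\end{proof}

\section{Stochastic representation in high dimension}\label{sec_main}
We first construct a vector that satisfies (\ref{def}) exactly and has almost the most negative mixing variance possible. Let $G$ be standard normal conditioned on $|G|\leq d^{1/6}$, and let $H$ have density proportional to $(1+t^2)^{-2}$. Put
\begin{gather*}
h=d^{-1/6},\qquad s^2=\frac{1-h}{dJ},\qquad\delta=C_2h.
\end{gather*}

\begin{lemma}[A nearly extremal law]\label{lem_ext}
If $C_2$ is a sufficiently large constant, then
\begin{gather*}
F(\bm x)=(1-\delta)\,\IE\big[K_{\bm x}(\ii sG)\big]+\delta\,\IE\big[K_{\bm x}(H/\sqrt d)\big]
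\end{gather*}
is a probability density on $\IR^d$. Let $\bm X^*$ have independent uniform signs, and let the logarithms of its absolute values have density $F$. Then $\bm X^*$ satisfies (\ref{def}) with
\begin{gather*}
\varphi(r)=(1-\delta)\,\IE\big[\exp(-e^{\ii psG}r^p)\big]+\delta\,\IE\big[\exp(-e^{pH/\sqrt d}\,r^p)\big].
\end{gather*}
\end{lemma}
\begin{proof}
For real $t$, the function $\bm x\mapsto K_{\bm x}(t)$ is the density of $\bm\eta-t\bm1$, which corresponds to the vector $e^{-t}\bm S$. Analytic continuation in $t$ gives $\int F=1$ and the formula for $\varphi$. As $G$ is symmetric, $F$ is real. It remains to prove $F(\bm x)\geq0$. Write $L=L_{\bm x}$ and $j=j(\bm x)$.

Suppose first that $j\leq J(1+h/2)$, so that $djs^2\leq1-h/2$. For $|u|\leq d^{1/6}$, Taylor's formula gives
\begin{gather*}
K_{\bm x}(\ii su)/K_{\bm x}(0)=\exp\big[\ii dL'(0)su+djs^2u^2/2\big]\,\big[1+O(|u|^3/\sqrt d)\big].
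\end{gather*}
The integral of the exponential against $e^{-u^2/2}$ over all of $\IR$ is positive. Since $|u|^3/\sqrt d\geq1$ outside the range of $G$, we obtain
\begin{gather*}
\IE\big[K_{\bm x}(\ii sG)\big]/K_{\bm x}(0)\geq-Cd^{-1/2}\int|u|^3e^{-hu^2/4}\dd u\geq-Cd^{-1/2}h^{-2}=-Ch.
\end{gather*}
On the other hand, $L(t)+L(-t)\geq-Ct^2$ implies $\IE[K_{\bm x}(H/\sqrt d)]\geq cK_{\bm x}(0)$. So $F(\bm x)\geq0$ if $C_2$ is large.

Suppose now that $j>J(1+h/2)$. Let $\rho$ be the mixture of the empirical distribution of $\bm x$ and of $q$, with weights $1-h/8$ and $h/8$. Then $j(\rho)\geq J(1+h/4)$. Let $t_*$ be a global maximizer of $L_\rho$. The translate of $\rho$ by $t_*$ is admissible in (\ref{IJ}), so $-L_\rho''(t_*)\leq J$. As $l'''$ is bounded, $|t_*|\geq ch$. From $L_\rho(t_*)\geq0$ we get
\begin{gather*}
dL(t_*)\geq cdh\,w(t_*)\geq cdh^3(1+|t_*|)=c\sqrt d\,(1+|t_*|).
\end{gather*}
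We have $K_{\bm x}\geq cK_{\bm x}(t_*)$ within distance $1/d$ of $t_*$. Consequently,
\begin{gather*}
\IE\big[K_{\bm x}(H/\sqrt d)\big]/K_{\bm x}(0)\geq d^{-C}(1+|t_*|)^{-4}e^{c\sqrt d(1+|t_*|)}\geq e^{c\sqrt d/2}.
\end{gather*}
By Lemma \ref{lem_q}(c), $|K_{\bm x}(\ii sG)|\leq e^{Cd^{1/3}}K_{\bm x}(0)$, so again $F(\bm x)\geq0$.
\end{proof}

\begin{theorem}[Stochastic representation]\label{thm_main}
Let $0<p<2$ and let $\bm U$ be given by (\ref{U}). There is a constant $C$, depending only on $p$, such that the following holds in every dimension $d$.
\begin{itemize}
\item[(i)] For every $\ell_p$-symmetric $\bm X$ there is $R\geq0$, independent of $\bm U$, with $\tv(\bm X,R\,\bm U)\leq Cd^{-1/6}$.
\item[(ii)] For every $R\geq0$ independent of $\bm U$ there is an $\ell_p$-symmetric $\bm X$ with $\tv(\bm X,R\,\bm U)\leq Cd^{-1/6}$. For large $d$ one may take $\bm X=R\,\bm X^*$, with independent factors.
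\end{itemize}
\end{theorem}
\begin{proof}
By enlarging $C$ we may assume that $d$ is large. Put $v=1/I-1/J=(1-\kappa)^2/I$. The logarithms of the absolute values of $\bm U$ form the vector $\bm\eta^\circ+(1-\kappa)T(\bm\eta)\bm1$. By Lemma \ref{lem_dis}, all the laws to be compared have the same distribution of the centered part. It suffices to compare the conditional laws of $T$ given the centered part $\bm y$. At a cost of $O(1/d)$ we may assume that $\bm y$ is the centered version of a typical point. Centering does not affect (\ref{high}), and Lemma \ref{lem_cen} gives $L_{\bm y}\leq-c_0w/2$ and $j(\bm y)=I+O(d^{-2/5})$. Lemma \ref{lem_gau} with $s=0$ shows that the conditional law for $\bm U$ is within $Cd^{-1/4}$ of $N(0,v/d)$.

For $\bm X^*$ the conditional density is
\begin{gather}
(1-\delta)\,\IE\big[k_{\bm y}(t+\ii sG)\big]+\delta\,\IE\big[k_{\bm y}(t+H/\sqrt d)\big].\label{condstar}
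\end{gather}
By Lemma \ref{lem_gau}, it is within $Cd^{-1/6}$ of the normal law with variance $1/(dI)-s^2=(v+O(d^{-1/6}))/d$. Thus $\tv(\bm X^*,\bm U)\leq Cd^{-1/6}$. Multiplication by an independent radius does not increase this distance, which proves (ii).

For (i), let $d^{-1/6}\leq h\leq1/2$ now be a free parameter. Choose $\rho$ with $L_\rho\leq0$ and $j(\rho)\geq\max\{I,J-h\}$. Quantiles of $(1-h)\rho+hq$ provide a point of $\IR^d$ that is $1/d$-close to this mixture. By Lemma \ref{lem_cen}, its centered version $\bm x(h)$ satisfies
\begin{gather*}
L_{\bm x(h)}\leq-c_0hw/2,\qquad j(\bm x(h))=J+O(h),\qquad j(\bm x(h))\geq I/2.
\end{gather*}
Lemma \ref{lem_sad} therefore applies to both $\bm x=\bm x(h)$ and $\bm y$. In its range we have $\hat\nu_{\bm y}=f_h\,\hat\nu_{\bm x}$, where $f_h=\hat k_{\bm y}/\hat k_{\bm x}$. We use this identity twice, with $\Omega=\sqrt d\log d$.

First fix $h$ so small that $j(\bm x(h))\geq(I+J)/2$. For a small fixed $\lambda$, Lemmas \ref{lem_IJ} and \ref{lem_sad} give $|f_h(\omega)|\leq Ce^{-c|\omega|^2/d}$ when $|\omega|\leq3\lambda d$ and $|\Im\omega|\leq\sqrt d$. Apply Cauchy's estimate and (\ref{beur}) in the variable $\omega/\sqrt d$. This yields $\nb{(\chi_{\lambda d}-\chi_\Omega)f_h}\leq Ce^{-c\log^2d}$. Together with (\ref{high}), we obtain
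\begin{gather}
\nb{(1-\chi_\Omega)\,\hat\nu_{\bm y}}\leq1/d.\label{band}
\end{gather}
Next take $h=d^{-1/6}$ and $\bm x=\bm x(h)$. For $|\omega|\leq3\Omega$, Lemma \ref{lem_sad} gives
\begin{gather*}
f_h(\omega)=\exp\big[-v\omega^2/(2d)+O\big(h+h|\omega|^2/d\big)\big].
\end{gather*}
If also $|\Im\omega|\leq\sqrt d$, it follows that $|f_h(\omega)-e^{-v\omega^2/(2d)}|\leq Che^{-c|\omega|^2/d}$. The same argument as before shows $\nb{\chi_\Omega f_h-e^{-v\omega^2/(2d)}}\leq Ch$. Multiplying by $\hat\nu_{\bm x}$ and using (\ref{band}), we arrive at
\begin{gather*}
\norm{\nu_{\bm y}-\nu_{\bm x}*N(0,v/d)}\leq Cd^{-1/6}.
\end{gather*}
The probability measure $\nu_{\bm x}$ does not depend on $\bm y$. Hence (i) holds with $\log R\sim\nu_{\bm x}$.
\end{proof}

\begin{remark}[The exponent $\kappa$]
No other exponent $\kappa'\in[0,1]$ satisfies both (i) and (ii), even with an error $o(1)$. For the vector $\bm S/\hat\sigma(\bm S)^{\kappa'}$, the statistic $\sqrt{dI}\,T$ is asymptotically $N(0,(1-\kappa')^2)$. A normal law stays at positive distance from all location mixtures of a wider normal law. Thus (i) fails for $\bm X^*$ if $\kappa'<\kappa$, and (ii) fails for $R=1$ if $\kappa'>\kappa$.
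\end{remark}

\begin{remark}[Simulation]
The constant $\kappa$ does not depend on $d$. Once it is known, a sample of $\bm U$ requires $d$ stable variates and the maximization of a function of one variable.
\end{remark}

\section{A finite version of the Bretagnolle--Dacunha-Castelle--Krivine theorem}\label{sec_fin}
For $1\leq n\leq d$ define
\begin{gather*}
\Delta(n,d)=\sup_{\bm X}\,\inf_{R}\,\tv\big((X_1,\ldots,X_n),\,R\,(S_1,\ldots,S_n)\big),
\end{gather*}
where $\bm X$ ranges over the $\ell_p$-symmetric vectors in $\IR^d$ and $R\geq0$ is independent of $\bm S$.

\begin{theorem}[Distance from stable mixtures]\label{thm_finetti}
For $0<p<2$ there are $c,C>0$ such that $c\,n/d\leq\Delta(n,d)\leq C\,n/d$ for all $1\leq n\leq d$. If $d\to\infty$ and $n/d\to\alpha\in(0,1]$, then
\begin{gather*}
\Delta(n,d)\to\tv\big(N(0,1-\alpha I/J),\,N(0,1)\big).
\end{gather*}
\end{theorem}
\begin{proof}
\emph{Upper bound.} We may assume that $d$ is large and that $n\leq\theta d$, for a small constant $\theta$ chosen below. For a measure $P$ on $\IR^n$, let $f(D)P$ have Fourier transform $f(u_1+\ldots+u_n)\hat P(\bm u)$. Then $\norm{f(D)P}\leq\nb f\norm P$, and $D$ is, up to a unimodular factor, the derivative in the direction $\bm1$. Let $P$ be the law of $(\xi_1,\ldots,\xi_n)$. For $n=d$, Lemma \ref{lem_dis} gives $\norm{f(D)P}\leq\IE[\nb{f\hat\nu_{\bm\eta}}]$, and this bound passes to marginals. By (\ref{high}), for each fixed $\lambda>0$,
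\begin{gather}
\norm{(1-\chi_{\lambda d})(D)P}\leq C/d.\label{highP}
\end{gather}

Let $\bm x$ be the point $\bm x(1/2)$ from the preceding proof, translated along $\bm1$ so that $k_{\bm x}$ has mean zero. By Lemma \ref{lem_sad} and Cauchy's estimate, this translation is $O(d^{-1/2})$. So for complex $|\omega|\leq cd$,
\begin{gather}
1/\hat k_{\bm x}(\omega)=1+\sum_{r\geq2}a_r\omega^r,\qquad|1/\hat k_{\bm x}(\omega)|\leq Ce^{C|\omega|^2/d}.\label{taylor}
\end{gather}
Take $\log R\sim\nu_{\bm x}$, and let $\tilde P$ be the law of $(\eta_i+\log R)_{i\leq n}$. By (\ref{mellin}), $\tilde P=\hat k_{\bm x}(D)P$. In particular (\ref{highP}) also holds for $\tilde P$. For small $\lambda$ it remains to estimate
\begin{gather*}
\chi_{\lambda d}(D)(P-\tilde P)=\sum_{r\geq2}a_r\,\chi_{\lambda d}(D)D^r\tilde P.
\end{gather*}
The map $z\mapsto K_{\bm\cdot}(z)$ is analytic with values in $L^1(\IR^n)$, and its norm is at most $e^{Cn|z|^2}$ for $|z|\leq b_1$. Cauchy's estimate on the circle of radius $b_1\sqrt{r/(r+n)}$, followed by averaging over $R$, gives $\norm{D^r\tilde P}\leq[Cr(r+n)]^{r/2}$. For $r\leq\theta d$, Cauchy's estimate in (\ref{taylor}) with radius $\sqrt{rd}$ gives $|a_r|\leq[C/(rd)]^{r/2}$. The constants here do not depend on $\theta$. If $\theta$ is small, these terms therefore contribute at most
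\begin{gather*}
C\sum_{2\leq r\leq\theta d}\big[C(r+n)/d\big]^{r/2}\leq C\sum_{r\geq2}2^{-r}(r+n)/d\leq Cn/d.
\end{gather*}
For $r>\theta d$, the radius $\sqrt\theta\,d$ gives $|a_r|\leq[C/(\sqrt\theta\,d)]^r$, while $\nb{\omega^r\chi_{\lambda d}}\leq Cr(2\lambda d)^r$ by (\ref{beur}). If $\lambda$ is small in terms of $\theta$, these terms sum to at most $C2^{-\theta d}$.

\emph{Lower bound.} Let $d$ be large. The function $m$ associated with $\bm X^*$ is
\begin{gather*}
m(\omega)=(1-\delta)\,\IE[\cosh(s\omega G)]+\delta\,\IE[\cos(\omega H/\sqrt d)]\geq1+c\,\omega^2/d,
\end{gather*}
because $\delta\to0$ and $H$ has finite variance. Consider the test function $\exp(\ii n^{-1/2}\sum_{i\leq n}\log|x_i|)$, set to zero if some $x_i$ vanishes. Under a scale mixture of stable variables its expectation has modulus at most $|\hat q(n^{-1/2})|^n$. Under $\bm X^*$ the modulus is $m(\sqrt n)\,|\hat q(n^{-1/2})|^n$, by (\ref{mellin}). Since $q$ has finite variance and $\hat q$ has no zeros, $|\hat q(n^{-1/2})|^n\geq c$. Hence $\Delta(n,d)\geq cn/d$. The finitely many remaining dimensions are covered because $\Delta(n,d)$ is non-increasing in $d$.

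\emph{The limit.} The first $n$ components of $\bm X^*$ are described by the formula for $F$ with $\bm x\in\IR^n$. So (\ref{condstar}) holds with $\bm y\in\IR^n$, and the centered part has the same law as for $(S_1,\ldots,S_n)$. Apply Lemma \ref{lem_gau}. Outside a set of centered parts of vanishing probability, the conditional law of $\sqrt{nI}\,T$ converges in total variation to $N(0,1-\alpha I/J)$ for $\bm X^*$, and to $N(0,1)$ for $\bm S$. The distance between the two $n$-dimensional marginals thus tends to the asserted limit. By Theorem \ref{thm_main}, every $\bm X$ is within $Cd^{-1/6}$ of some $R\,\bm X^*$. This bounds $\limsup\Delta(n,d)$ as required.

Conversely, the distance between the two normal laws is attained on an interval $[-u,u]$. No translate of $N(0,1)$ gives this interval more mass than $N(0,1)$ does. The event $\{\sqrt{nI}\,|T|\leq u\}$ therefore separates $\bm X^*$ from all stable scale mixtures by the same amount, up to $o(1)$.
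\end{proof}

\begin{example}[The Cauchy case]
For $p=1$ we have $-l''(x)=1/\cosh^2x$. Hence $I=1/2$ and $J=1$, the latter being attained by the point mass at zero. Theorem \ref{thm_main} holds with $\bm U=\bm S/\hat\sigma(\bm S)^{1-1/\sqrt2}$, and Theorem \ref{thm_finetti} gives
\begin{gather*}
\lim_{d\to\infty}\Delta(d,d)=2\big[\Phi\big(\sqrt{2\log2}\big)-\Phi\big(\sqrt{\log2}\big)\big]\approx0.166,
\end{gather*}
where $\Phi$ is the standard normal distribution function.
\end{example}

\appendix
\section{Deferred computations}
\begin{proof}[Proof of Lemma \ref{lem_q}]
We use two classical facts, see \cite{Zol}. The symmetric stable density is strictly positive, and
\begin{gather*}
M(s):=\IE\big[|S_1|^s\big]=\frac{2^s\,\Gamma((1+s)/2)\,\Gamma(1-s/p)}{\sqrt\pi\,\Gamma(1-s/2)},\quad-1<\Re s<p.
\end{gather*}
The function $\hat q(\omega)=M(\ii\omega)$ has no zeros, and Stirling's formula gives $|\hat q(\omega)|\asymp e^{-\beta|\omega|}$. It also gives $|M(s)|\leq C(1+|s|)^Ce^{-\beta|\Im s|}$ in vertical strips, away from the poles. Therefore $q(z)=(2\pi\ii)^{-1}\int_{\ii\IR}M(s)e^{-sz}\dd s$ is analytic for $|\Im z|<\beta$. Move the contour past the simple pole at $-1$ or at $p$; the latter is a true pole because $p<2$. With $z=x+\ii b$, some $\delta>0$ and constants $c_\pm\neq0$, we get
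\begin{gather*}
q(z)=c_-e^{z}+O\big((\beta-|b|)^{-C}e^{(1+\delta)x}\big),\qquad q(z)=c_+e^{-pz}+O\big((\beta-|b|)^{-C}e^{-(p+\delta)x}\big).
\end{gather*}
This proves (b) and the bounds on $q$ in (a). The function $L_q$ is negative off zero by Jensen's inequality. It also satisfies $L_q'(0)=0>L_q''(0)$ and $L_q(t)\leq C-c|t|$. Hence $L_q\leq-c_0w$.

By (a), (b) and Cauchy's estimate, $|q(x+z)/q(x)-1|\leq1/2$ for all real $x$ and all $z$ in a fixed small disc. This gives the analyticity and the bounded derivatives in (c). Since $l'$ is real on $\IR$, we have $\Re l(x+\ii b)=l(x)+O(b^2)$. The behavior at $\pm\infty$ follows from the two expansions and Cauchy's estimate.

For (d), let $\Im s\to+\infty$ in a vertical strip. Stirling's series gives
\begin{gather}
e^{-\ii\beta s}M(s)=\alpha_0\exp\big[(s/a)\log(-\ii s)+\alpha_1s\big]\,\big[1+\alpha_2/s+O(|s|^{-2})\big],\label{stir}
\end{gather}
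with $\alpha_0\neq0$ and $\alpha_1$ real. The exponential has modulus $\asymp|s|^{\Re s/a}$. For $|\Re s|<|a|/2$, Euler's integral gives
\begin{gather*}
\tilde g(s):=\int_{\IR-\ii\eps}e^{sz}g(z)\dd z=|a|^{-1}g_0\,\Gamma(1/2+s/a)\,(\ii B)^{-1/2-s/a}.
\end{gather*}
This function also has an expansion of the form (\ref{stir}), with $-(1+\log(aB))/a$ in place of $\alpha_1$. Choose $B$ and then $g_0$ so that $\alpha_1$ and $\alpha_0$ are matched. Next let $g_1(z)=e^{-az/2}[\exp(-\ii Be^{az})-1]$. On $\IR-\ii\eps$ it is $O(e^{-|a\Re z|/2})$, uniformly in small $\eps$, and its transform $\tilde g_1(s)$ is a non-zero constant times $\tilde g(s)/(s/a-1/2)$. A suitable multiple $\alpha_3\tilde g_1$ thus matches the term of order $1/s$.

Fix $0<\delta<\min\{1,p,|a|/2\}$. The function $e^{-\ii\beta s}M(s)-\tilde g(s)-\alpha_3\tilde g_1(s)$ is analytic in $|\Re s|\leq\delta$. There it is $O(|s|^{-3/2})$ as $\Im s\to+\infty$, and it decays exponentially as $\Im s\to-\infty$. Inversion along the lines $\Re s=\pm\delta$ yields $q(z+\ii\beta)-g(z)-\alpha_3g_1(z)=O(e^{-\delta|x|})$ for $z=x-\ii\eps$, uniformly in small $\eps$.
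\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_sad}]
Write $L=L_{\bm x}$, $j=j(\bm x)$ and $\lambda=\omega/d$. We have $L'(z)=-jz+O(|z|^2)$. By Rouch\'e's theorem, $L'(z_0)=-\ii\lambda$ has a solution $z_0=\ii\lambda/j+O(|\lambda|^2)$, and then
\begin{gather*}
L(z_0)+\ii\lambda z_0=-\lambda^2/(2j)+O(|\lambda|^3).
\end{gather*}
Put $f(t)=L(z_0+t)-L(z_0)-L'(z_0)t$. The exponential decay of $q$ permits a shift of the contour, so
\begin{gather*}
\int e^{dL(t)+\ii\omega t}\dd t=e^{d[L(z_0)+\ii\lambda z_0]}\int e^{df(t)}\dd t.
\end{gather*}
The bounds on $l''$ and $l'''$ give $|f'(t)-L'(t)|\leq C|\lambda|\min\{|t|,1\}$, hence $|f-L|\leq C|\lambda|w$. For $|\lambda|\leq ch$ it follows that $\Re f\leq-hw/2$ on $\IR$. In a fixed small interval around zero we also have $f(t)=-jt^2/2+O(|\lambda|t^2+|t|^3)$ and $\Re f(t)\leq-It^2/8$. The complement of this interval contributes $O(e^{-chd})$. Thus
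\begin{gather*}
\int e^{df(t)}\dd t=\sqrt{2\pi/(dj)}\,\big[1+O(|\lambda|+d^{-1/2})\big].
\end{gather*}
Divide by the same formula for $\omega=0$, and use $|\lambda|\leq d|\lambda|^3+d^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_gau}]
Write $L=L_{\bm y^\circ}$ and $z=t+\ii su$. By Lemma \ref{lem_cen}, $L\leq-c_0w/2$ and $L''(0)=-I+O(n^{-2/5})$. We compare $e^{nL(z)}1_{\{|u|\leq r\}}$ with $e^{-nIz^2/2}$ in $L^1(\sqrt n\,\phi_1(u)\dd t\dd u)$. Note that
\begin{gather*}
\big|e^{-nIz^2/2}\big|\,\phi_1(u)\leq\exp\big[-nIt^2/2-(1-I/J)u^2/2\big].
\end{gather*}
For $|t|\leq n^{-1/4}$ and $|u|\leq r$ we have $nL(z)=-nIz^2/2+O(n^{-1/4}(nt^2+u^2))$. Since $I<J$, this region contributes $O(n^{-1/4})$. Outside it the Gaussian term is smaller than any power of $n$ in $L^1$. So is the other term, because Lemma \ref{lem_q}(c) gives $|e^{nL(z)}|\leq\exp[-c_0nw(t)/2+Cn^{1/3}]$ for $|u|\leq r$, and $nw(t)\geq\sqrt n$ for $|t|>n^{-1/4}$. The case $s=0$ identifies the normalizing constant of $k_{\bm y^\circ}$ up to a factor $1+O(n^{-1/4})$. The claim follows from the identity $\int\phi_v(t+\ii su)\phi_1(u)\dd u=\phi_{v-s^2}(t)$, valid for $s^2<v$.
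\end{proof}

\end{document}
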